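\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}

\title{Hopf bifurcation and unique inertia in signed networks:\\
a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Which networks can oscillate, on account of their wiring alone?
We answer the spectral form of this question for all signed directed graphs and all signed species-reaction graphs, with or without self-loops.
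Nonzero eigenvalues can cross the imaginary axis if, and only if, the characteristic polynomial contains one of three explicit cores, with four, five, or six terms.
The list does not depend on the size of the network.
At nondegenerate steady states the crossing produces periodic orbits.

\medskip\noindent
We also characterize the networks which allow purely imaginary eigenvalues, and the sign patterns which require a unique inertia.
The latter problem was open beyond order three and special classes of patterns.
We show that it is coNP-complete.
Four examples address feedback cycles, Lotka-Volterra food webs, regulated metabolic pathways, and chains of oscillators.
\end{abstract}

\tableofcontents

\section{Signed networks and oscillations}\label{sec1}

Models of interacting species usually come with a reliable diagram and with unreliable numbers.
We know who activates or inhibits whom, but we rarely know how strongly.
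A structural theory therefore asks which behavior the diagram permits, when the strengths range over all positive values.
The present paper treats the onset of oscillations at a steady state.

Two kinds of diagrams are in common use.
For gene regulation and ecology one considers
\begin{equation}\label{eq:ode}
\dot x=F(x),\qquad x\in\R^n,
\end{equation}
and prescribes the sign $+$, $-$, or $0$ of each entry of the Jacobian $J=F_x(x^*)$ at a steady state $x^*$.
Such a \emph{sign pattern} is the same as a signed directed graph.
In chemistry the Jacobian factors,
\begin{equation}\label{eq:crn}
\dot x=S\,r(x),\qquad J=SR,\qquad R=r_x(x^*),
\end{equation}
with stoichiometric matrix $S$ and reaction rates $r$.
The signs of $S$ and $R$ define a \emph{species-reaction graph}; see \cite{BC09}.
We will treat both kinds at once.

Two spectral questions on sign patterns have classical answers.
Zero eigenvalues are excluded precisely when the determinant has at least one term, and all its terms have the same sign.
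This condition leads to P\'olya's permanent problem, to the forbidden subgraph theorem of Little \cite{Lit75}, and to the algorithm of \cite{RST99}.
The patterns which force stability were found by Quirk and Ruppert \cite{QR65}, and by Jeffries, Klee, and van den Driessche \cite{JKD77}.

For purely imaginary eigenvalues, only one-sided criteria have been available.
Angeli, Banaji, and Pantea \cite{ABP14} ask when the nonzero spectrum of a matrix class meets the imaginary axis, and when nonreal eigenvalues can pass through it.
Sign patterns and matrix products are their basic cases.
They obtain graph conditions which rule out Hopf bifurcation, via compound matrices.
In the opposite direction, Fiedler \cite{Fie19} shows that a single dominant feedback cycle with self-loops causes global Hopf bifurcation, under explicit conditions on its length and signs.
That paper is our starting point.
Further sufficient conditions come from dominant terms in Hurwitz determinants \cite{Cla80}, from critical fragments \cite{MR07}, from refined inertias \cite{Bod12}, and from the oscillatory cores of Blokhuis, Stadler, and Vassena \cite{BSV25}.
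We borrow the word ``core'' from the latter work, with a different meaning.

All this leaves a basic question unanswered.
Is Hopf bifurcation always due to some simple dominant part of the network?
Or do larger networks keep producing new mechanisms?
Theorem \ref{thm:main} shows that there are exactly three mechanisms.
Their smallest instances are the Routh-Hurwitz cubic, the activator-inhibitor pair, and the rock-paper-scissors triangle.
The cycles of \cite{Fie19} all belong to the second kind.

A closely related problem concerns the \emph{inertia} $(n_+,n_-,n_0)$, which counts the eigenvalues with positive, negative, and zero real part.
Which sign patterns determine the inertia uniquely?
Sign stability is the special case $(0,n,0)$.
The version for symmetric matrices was settled by Hall, Li, and Wang \cite{HLW01}, and its complexity by Kakimura and Iwata \cite{KI07}.
No imaginary eigenvalues occur there.
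For general matrices, Lin, Olesky, and van den Driessche \cite{LOD18} gave necessary conditions and sufficient conditions, and classified the orders two and three.
See \cite{RB25} for recent partial results on trees and on patterns with zero diagonal.
Theorems \ref{thm:inertia} and \ref{thm:hard} give the general answer and its complexity.

Our approach evaluates the characteristic matrix at a fixed complex number.
This produces a matrix whose entries have prescribed phases and free moduli, essentially a ray pattern in the sense of \cite{MOTD97}; see also \cite{EHL00}.
The idea that such phase questions should be decided on faces of a Newton polytope is familiar from coamoebas; see \cite{NS24}.
The imaginary axis is a highly degenerate case, however, because only the four phases $\pm1,\pm\ii$ occur.
We resolve it by rotating the components of an eigenvector, one at a time, until an arc of the network drops out.

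We state our results in section \ref{sec2}.
Section \ref{sec3} recalls global Hopf bifurcation and reduces crossings to regular zeros of a determinant.
Section \ref{sec4} classifies the minimal determinants with a regular zero.
The theorems are proved in section \ref{sec5}, and section \ref{sec6} contains the examples.

\section{Main results}\label{sec2}

A \emph{signed network} $\Gamma$ is a finite directed graph with a sign on each arc.
Self-loops and parallel arcs are allowed.
The vertices are $n\geq1$ \emph{species} and, possibly, some \emph{reactions}.
No arc has reactions at both ends.
We assign a positive weight to each arc, and a positive time constant $\tau_v$ to each vertex $v$.
The vector $t$ collects all these variables, and we call all of them \emph{weights}.

Let $A$, $S$, $R$ be the signed weighted adjacency matrices of the arcs from species to species, from reactions to species, and from species to reactions.
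Let $T_s,T_r$ be the diagonal matrices of the time constants of species and reactions.
The Jacobians of $\Gamma$ are
\begin{equation}\label{eq:J}
J(t):=T_s^{-1}\,(A+S\,T_r^{-1}R).
\end{equation}
Without reactions and parallel arcs, these are all matrices of a given sign pattern.
For $A=0$ they are all products of two given sign patterns.
The time constants do not enlarge these classes, but they allow us to make vertices fast.
Define
\begin{equation}\label{eq:p}
P(\lambda;t):=\begin{pmatrix}\lambda T_s-A&-S\\-R&T_r\end{pmatrix},
\qquad
p(\lambda;t):=\det P=\Big(\prod_v\tau_v\Big)\det(\lambda-J(t)).
\end{equation}

The terms of $p$ can be read off the graph.
There is one term for each collection of vertex-disjoint directed cycles, including the empty collection.
It is the product of the weights of the arcs used, of $\tau_v\lambda$ for each uncovered species, and of $\tau_v$ for each uncovered reaction.
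Each positive cycle contributes a factor $-1$.
We call a cycle \emph{odd} if it contains an odd number of species.

Fix a direction $\zeta\in\C$, $|\zeta|=1$.
The case of main interest is $\zeta=\ii$.
Each term of $p(\zeta;t)$ is a square-free monomial in $t$, multiplied by a complex number of modulus one, its \emph{phase}.
A \emph{face} of such a polynomial is a nonzero polynomial obtained by setting some variables to zero, or none.
Two such polynomials have the same \emph{shape} if some bijection between their terms multiplies all phases by the same constant, and extends to an affine isomorphism between the affine hulls of their exponent vectors.
In other words, the shape records the relative phases of the terms, and the multiplicative relations among their ratios.

\begin{defi}\label{def:core}
A \emph{core} of $\Gamma$ at $\zeta$ is a face of $p(\zeta;\cdot)$ which has the shape of one of the following polynomials:
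\begin{align}
&\omega_1a+\omega_2b+\omega_3c\,,\tag{O}\label{O}\\
&a-c+\alpha\,(b-d)\,,\tag{I}\label{I}\\
&(a+\alpha b)(c+\bar\alpha d)-e\,,\tag{II}\label{II}\\
&d_1d_2d_3-d_1g_2h_3-d_2g_3h_1-d_3g_1h_2-\alpha\, g_1g_2g_3-\bar\alpha\, h_1h_2h_3\,.\tag{III}\label{III}
\end{align}
Latin letters denote variables.
The phase $\alpha$ is nonreal, and the triangle of the phases $\omega_1,\omega_2,\omega_3$ contains $0$ in its interior.
\end{defi}

At $\zeta=\ii$ all phases are powers of $\ii$.
Hence \eqref{O} cannot occur, and $\alpha=\pm\ii$.
Both signs give the same shapes.
We call the cores at $\zeta=\ii$ \emph{Hopf cores}.
There are three shapes of them, namely \eqref{I}, \eqref{II}, \eqref{III} with $\alpha=\ii$.

We use a weak notion of crossing, which assumes neither simplicity nor transversality.
Eigenvalues are always counted with algebraic multiplicity.

\begin{defi}\label{def:cross}
The network $\Gamma$ \emph{admits crossing} at $\zeta$ if there are a continuous path of positive weights $t(s)$, $|s|\leq1$, and a closed disk $\mathcal D\not\ni0$ centered on the ray $(0,\infty)\zeta$, with the following properties.
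No $J(t(s))$ has an eigenvalue on $\partial\mathcal D$.
For $s=\pm1$, no eigenvalue in $\mathcal D$ lies on the ray.
The number of eigenvalues in $\mathcal D$ on a given side of the ray is different for $s=-1$ and $s=+1$.
\end{defi}

\begin{thm}\label{thm:main}
For any signed network $\Gamma$ and any direction $\zeta$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ admits crossing at $\zeta$.
\item For some positive $t$, the number $\zeta$ is a simple eigenvalue of $J(t)$, and the derivative of this eigenvalue with respect to $t$ maps onto $\C$.
\item $\Gamma$ has a core at $\zeta$.
\end{enumerate}
In particular, nonzero eigenvalues can cross the imaginary axis if, and only if, $\Gamma$ has one of the three Hopf cores.
\end{thm}

None of the three Hopf cores can be omitted; see section \ref{sec6}.
The proof realizes a core by giving small values to all variables outside the face.
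Thus some arcs become weak and some vertices become fast.
In this sense, a separation of scales as in \cite{Fie19} detects every network which admits crossing.

For the nonlinear consequences we consider $C^2$ families $\dot x=F(s,x)$ with a steady state $x^*$ and $F_x(s,x^*)=J(t(s))$.
We say that such a family \emph{follows} the path $t(s)$.
Global Hopf bifurcation and the center index are recalled in section \ref{sec3}.

\begin{thm}\label{thm:nonlinear}
Let $\Gamma$ be a signed network.
\begin{enumerate}[label=(\roman*)]
\item Suppose $\Gamma$ has no Hopf core. Then every isolated nondegenerate Hopf point, along any continuous path of weights, has center index zero.
\item Suppose $\Gamma$ is strongly connected and has a Hopf core. Let $t$ be as in theorem \ref{thm:main}(ii), for $\zeta=\ii$, and assume $\det J(t)\neq0$. Then there is a line segment through $t$ such that nonstationary periodic solutions bifurcate from $x^*$ in every family which follows it.
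\item Suppose $\Gamma$ has a Hopf core and every species has a self-loop. Then there is a path with a single Hopf point, where one simple pair crosses transversely and no other eigenvalue is imaginary or zero. Every family which follows this path exhibits global Hopf bifurcation.
\end{enumerate}
\end{thm}

Eigenvalues may also touch the imaginary axis, or remain on it, without crossing.
We now describe the only way this can happen.
Call a square submatrix of $P(\zeta;t)$, not necessarily principal, a \emph{resonant block} if multiplication of its rows and columns by suitable phases makes all coefficients real, and its determinant then has terms of both signs.

\begin{defi}\label{def:dark}
A \emph{dark mode} of $\Gamma$ at $\zeta$ consists of $c\geq1$ resonant blocks, with disjoint rows and disjoint columns, and of a set $Y$ of rows which contains the rows of all the blocks, such that
\begin{enumerate}[label=(\roman*)]
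\item every nonzero entry of the rows $Y$ in a column of a block belongs to that block;
\item the nonzero entries of the rows $Y$ occupy fewer than $|Y|+c$ columns.
\end{enumerate}
\end{defi}

This notion plays the role which the color test of \cite{JKD77} plays for sign stability.

\begin{thm}\label{thm:touch}
Some Jacobian of $\Gamma$ has an eigenvalue on the ray $(0,\infty)\zeta$ if, and only if, $\Gamma$ has a core or a dark mode at $\zeta$.
\end{thm}

For $\zeta=\ii$ this answers question Q2 of \cite{ABP14}, for sign patterns and for products of two sign patterns.

We say that $\Gamma$ \emph{requires a unique inertia} if all $J(t)$ have the same inertia.
The polynomial $p$ factors over the strongly connected components of $\Gamma$, in disjoint variables.
It is therefore enough to consider one component.

\begin{thm}\label{thm:inertia}
A strongly connected signed network $\Gamma$ with $n$ species requires a unique inertia if, and only if, all terms of $p$ of lowest degree in $\lambda$ have the same sign, and one of the following holds:
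\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ has an odd cycle, and has neither a core nor a dark mode at $\zeta=\ii$;
\item $\Gamma$ has no odd cycle, and has no core at $\zeta=\ii\exp(\ii\pi/(2n))$.
\end{enumerate}
\end{thm}

Sign stability and sign nonsingularity can be tested in polynomial time \cite{JKD77,RST99}.
Unless $\mathrm P=\mathrm{NP}$, the conditions of theorem \ref{thm:inertia} cannot be replaced by any such test.

\begin{thm}\label{thm:hard}
It is coNP-complete to decide whether a given sign pattern requires a unique inertia.
\end{thm}

\section{Crossings and global Hopf bifurcation}\label{sec3}

We first recall two bifurcation results, and then translate crossings into a statement on zeros of $p(\zeta;\cdot)$.

Consider a $C^2$ family $\dot x=F(s,x)$ with $F(s,x^*)=0$.
We call $(s_0,x^*)$ a \emph{Hopf point} if $F_x(s_0,x^*)$ has an eigenvalue $\ii\nu$ with $\nu>0$.
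It is \emph{nondegenerate} if that Jacobian is invertible.
At an isolated nondegenerate Hopf point, let $\chi_\nu$ be the net number of eigenvalues which enter the right half plane at $\ii\nu$, as $s$ increases through $s_0$.
The \emph{center index} is $\sum_{\nu>0}\chi_\nu$, up to a sign which will not matter here.

\begin{prop}\label{prop:hopf}
Let $(s_0,x^*)$ be an isolated nondegenerate Hopf point.
\begin{enumerate}[label=(\roman*)]
\item If $\chi_\nu\neq0$ for some $\nu$, then nonstationary periodic solutions accumulate at $(s_0,x^*)$.
\item Let $\mathcal U$ be an open set of pairs $(s,x)$ which contains every periodic orbit that it meets. Assume that $(s_0,x^*)$ is the only Hopf point in $\mathcal U$, and that its center index is nonzero. Then its connected component, in the set of periodic orbits and Hopf points in $\mathcal U$, leaves every compact subset of $\mathcal U$ or has unbounded virtual periods.
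\end{enumerate}
\end{prop}

For (i) see \cite{Wu98}, section 3.
For (ii) see \cite{Fie85} and \cite{Fie19}, corollary 3.4.
The conclusion of (ii) is called \emph{global Hopf bifurcation}.
Virtual periods are minimal periods of the induced flow on the tangent bundle.

A polynomial $f(t)$ is \emph{multi-affine} if it has degree at most one in each variable.
Factors of such a polynomial are multi-affine and depend on disjoint sets of variables.
A zero $t\geq0$ of $f$ is \emph{regular} if the partial derivatives $\partial_ef(t)$ with $t_e>0$ span $\C$ over $\R$.

\begin{lem}\label{lem:wind}
Let $f$ be multi-affine, with complex coefficients, in $m$ real variables.
Suppose $f$ has no zeros on some closed curve in $(0,\infty)^m$, and has nonzero winding number along it.
Then $f$ has a positive regular zero.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Write $f=gf_1$, where the real polynomial $g$ is a greatest common divisor of $\re f$ and $\im f$.
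Then $f_1$ has the same winding number as $f$.
Since $g$ and $f_1$ share no variables, a positive regular zero of $f_1$ provides one of $f$.
We may therefore assume that $\re f$ and $\im f$ are coprime.
The real zero set of $f$ then has dimension at most $m-2$.

Hence the edges of a generically translated cubical grid contain no zeros.
If the grid is fine enough, we can deform our curve into a closed edge path without meeting zeros.
That path is a sum of boundaries of grid squares in the positive orthant.
So $f$ has nonzero winding number around one such square.

Take a zero inside the square as the origin.
On the square we then have
\[
f=bu+cv+duv
\]
in real coordinates $u,v$.
Here $b,c\neq0$, since otherwise a line of zeros would meet the boundary.
Suppose the origin is not regular.
After multiplication by a phase, $b$ and $c$ are real.
Then $\im d\neq0$, because the winding number is nonzero.
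From $\im f=uv\im d$ we see that the origin is the only zero.
On the curve $\re f=0$, near the origin, $uv$ has the constant sign of $-bc$.
Thus $f$ omits one imaginary half axis near the origin, and its winding number vanishes.
This contradiction proves the lemma.
\end{proof}

\begin{prop}\label{prop:cross}
Statements (i) and (ii) of theorem \ref{thm:main} are both equivalent to the existence of a positive regular zero of $f:=p(\zeta;\cdot)$.
\end{prop}

\begin{proof}[\textbf{Proof.}]
For $\rho>0$, let $t^\rho$ arise from $t$ by multiplying the time constants of all species by $\rho$.
Then
\begin{equation}\label{eq:scale}
p(\rho\zeta;t)=f(t^\rho).
\end{equation}
Assume (i).
By the argument principle, the winding numbers of $p(\cdot\,;t(\pm1))$ around one half of $\mathcal D$ differ.
The semicircle is free of zeros for all $s$.
Hence $(s,\rho)\mapsto p(\rho\zeta;t(s))$ has nonzero winding number around the rectangle where $|s|\leq1$ and $\rho\zeta\in\mathcal D$.
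By \eqref{eq:scale} and lemma \ref{lem:wind}, $f$ has a positive regular zero.

Next assume that the manifold $Z$ of positive regular zeros is nonempty.
Suppose $p_\lambda(\zeta;t)=0$ on all of $Z$.
By \eqref{eq:scale}, the vector field $\partial_\rho t^\rho|_{\rho=1}$ is then tangent to $Z$.
So $p(\rho\zeta;t)=0$ for $t\in Z$ and all $\rho$ near $1$, which is impossible for a characteristic polynomial.
Therefore $\zeta$ is a simple eigenvalue at some $t\in Z$.
Its derivative $-df/p_\lambda$ is surjective, and (ii) holds.
Finally, (ii) implies (i) by moving the eigenvalue across the ray.
\end{proof}

\begin{lem}\label{lem:thin}
Let $\Gamma$ be strongly connected, with an odd cycle.
Then the weights $t$ for which $J(t)$ has a nonzero imaginary eigenvalue lie in a proper algebraic subset.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Every variable occurs in $f=p(\ii;\cdot)$, because every arc lies on a cycle.
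Two variables from the same row, or the same column, of $P$ never occur in the same term.
So they belong to the same irreducible factor of $f$.
By connectivity, $f$ is irreducible.
Since $f$ has both real and imaginary terms, $\re f$ and $\im f$ are coprime.
The real zeros of $f$ therefore have codimension at least two.
By \eqref{eq:scale}, the set in question is semialgebraic of codimension at least one.
\end{proof}

\section{Determinants with prescribed phases}\label{sec4}

In this section we forget the distinction between arcs and time constants.
A \emph{pattern} $G$ is a bipartite graph on $N$ \emph{rows} and $N$ \emph{columns} which possesses a perfect matching.
Parallel edges are allowed, and each edge $e$ carries a phase $\omega_e$.
The entry $(r,k)$ of the matrix $P(t)$ is the sum of $t_e\omega_e$ over the edges $e$ between row $r$ and column $k$.
The terms of $f(t):=\det P(t)$ correspond to the perfect matchings of $G$.
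The matrix $P(\zeta;t)$ of \eqref{eq:p} has this form.

Suppose $P(t)$ has corank one, with nonzero kernel vectors $Px=0$ and $y^TP=0$.
The adjugate matrix is then a nonzero multiple of $xy^T$.
For edges $e$ between $r$ and $k$ we obtain
\begin{equation}\label{eq:grad}
\partial_ef(t)=\kappa\,y_r\,\omega_e\,x_k\,,
\end{equation}
with $\kappa\neq0$ independent of $e$.
At higher corank all these derivatives vanish.

\begin{prop}\label{prop:cores}
The determinant $f$ of a pattern has a positive regular zero if, and only if, some face of $f$ has one of the shapes \eqref{O}--\eqref{III}.
\end{prop}

\begin{proof}[\textbf{Proof.}]
Up to a common constant, the logarithms of the moduli of the terms range over all affine functions of the exponent vectors.
The existence of a positive regular zero therefore depends only on the shape.

Clearly \eqref{O} has a positive regular zero.
For the other shapes take
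\begin{equation}\label{eq:zeros}
\begin{aligned}
&\text{in (I):}&&a=b=c=d=1;\\
&\text{in (II):}&&a=c=2,\quad b=d=1,\quad e=|2+\alpha|^2;\\
&\text{in (III):}&&g_k=h_k=1,\quad d_2=d_3=2,\quad d_1=(4+2\re\alpha)/3.
\end{aligned}
\end{equation}
In each case the imaginary part has nonzero gradient, and one variable ($a$, $e$, or $d_1$) has a nonzero real partial derivative.
So these zeros are regular.
By the implicit function theorem, a regular zero of a face persists when the omitted variables take small positive values.
This proves sufficiency.

We prove necessity in six steps.

\emph{Step 1: reductions.}
We use two standard operations of matching theory \cite{LP86}.
First, we may pass to a subgraph with a perfect matching, provided the remaining vertices also have a perfect matching.
Its determinant is a face of $f$, up to a monomial factor.

Second, suppose a row has exactly two edges $e,e'$, to different columns $k,k'$.
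We may delete the row and merge the two columns, after multiplying the phases of the remaining edges at $k'$ by $-\omega_e/\omega_{e'}$.
A perfect matching of the new pattern extends by $e$ if it uses a former edge of $k'$, and by $e'$ otherwise.
This bijection is affine in the exponent vectors.
Expansion along the deleted row shows that it preserves the shape.
The operation commutes with deletion of other edges, and it applies to columns as well.

Every pattern obtained by repeated operations thus has the shape of a face of $f$.
Among those with a positive regular zero, choose one with the fewest edges, and call it $G$ again.
We show that its determinant is one of \eqref{O}--\eqref{III}, up to shape.
Minimality implies
\begin{equation}\label{eq:min}
\text{no regular zero $t\geq0$ of $G$ has a vanishing component.}
\end{equation}

If $N=1$, the phases form a minimal set which spans the plane with nonnegative coefficients.
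Such a set consists of three vectors, or of two opposite pairs.
This gives \eqref{O} or \eqref{I}.

From now on let $N\geq2$.
Any $j$ rows, $0<j<N$, meet more than $j$ columns.
Otherwise $P$ is block triangular, and one of the diagonal blocks has a regular zero.
In particular $G$ is connected, and each vertex has at least two different neighbors.
By the second operation, each vertex has degree at least three.
Fix a positive regular zero $t$, with kernel vectors $x,y$.

\emph{Step 2: all components of $x$ and $y$ are nonzero.}
Suppose $y_r=0$.
Then $f$ remains zero under all changes of the weights in row $r$.
Choose edges $e,e'$ such that
\[
\im\big(\partial_ef\cdot\overline{\partial_{e'}f}\big)\neq0 .
\]
By \eqref{eq:grad} they are not in row $r$.
The left hand side is therefore a nonzero quadratic form in the weights of row $r$.
Any such form is nonzero at some nonnegative vector with at most two nonzero components.
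Since row $r$ has at least three edges, this contradicts \eqref{eq:min}.
The same argument applies to $x$.

\emph{Step 3: all degrees are three.}
The \emph{vectors} of a row are the numbers $\omega_ex_k$, for its edges $e$ of positive weight.
Call the row \emph{planar} if its vectors are not collinear, i.e.\ do not lie on one line through $0$.
By \eqref{eq:grad},
\begin{equation}\label{eq:planar}
\text{a zero of corank one is regular, if $y_r\neq0$ for some planar row $r$.}
\end{equation}
All derivatives \eqref{eq:grad} at $t$ are nonzero, they are not collinear, and $G$ is connected.
So they fail to be collinear at some vertex.
After transposition, if necessary, there is a planar row $r_0$.

Consider any other row $r$.
Its nonnegative weights which annihilate $x$ form a polyhedral cone.
Each extreme ray uses either two opposite vectors, or three vectors which surround $0$.
The rows other than $r_0$ are linearly independent.
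By multilinearity they remain so when we replace row $r$ by a suitable extreme ray.
The resulting zero is regular, by \eqref{eq:planar}.
By \eqref{eq:min}, row $r$ has exactly three edges and is planar.
Exchanging the roles of $r$ and $r_0$, we find the same for $r_0$.
So $G$ has $3N$ edges, and each column has degree three as well.

We will now vary a single component of $x$.
Fix a column $k$ and replace $x_k$ by $\xi\in\C$.
Each row at $k$ remains planar, and can be kept orthogonal to the new vector with positive weights, precisely for $\xi$ in an open sector of angle less than $\pi$.
On either boundary ray of that sector, one weight vanishes and the other two vectors become opposite.
We then call the row \emph{tight}.
Different weights vanish on the two rays.
The sectors of the rows at $k$ intersect in a sector which contains $x_k$.
Let $\xi^+$ and $\xi^-$ be nonzero points on its counterclockwise and clockwise boundary rays.
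We call them the two \emph{ends}.
The rows which do not meet $k$ remain unchanged.
By \eqref{eq:min} and \eqref{eq:planar},
\begin{equation}\label{eq:ends}
\text{at an end of corank one, the left kernel vector is supported on tight rows.}
\end{equation}

\emph{Step 4: parallel edges give} \eqref{II}.
Suppose row $r_1$ has two edges to column $k$, and its third edge goes to $l\neq k$.
Let $r_2$ be the other row at $k$.
Delete column $k$.
The $N-2$ rows other than $r_1,r_2$ are still independent, and their kernel is spanned by the restriction of $x$.
At either end, neither $r_1$ nor $r_2$ annihilates that restriction.
So the cofactors of $(r_1,k)$ and $(r_2,k)$ are both nonzero.

By \eqref{eq:ends}, the rows $r_1,r_2$ are tight and proportional at both ends.
Hence both other edges of $r_2$ go to $l$.
These two rows meet only two columns, so $N=2$.
Now $f=(u_1+u_2)(v_1+v_2)+w$, where $u_j$ and $v_j$ are the contributions of the parallel edges.
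The zeros at the two ends show that $u_1v_1$ and $u_2v_2$ both have the phase of $-w$, for a suitable numbering.
Since $u_2/u_1$ is nonreal, $f$ has the shape \eqref{II}.

\emph{Step 5: without parallel edges, $G$ is a ring.}
Now $N\geq3$, and column $k$ meets three different rows $r_1,r_2,r_3$.
Scale them to have entry $-1$ in column $k$.
Let $w_j(\xi)$ denote the remainder of row $r_j$.
It is determined by $w_j(\xi)\cdot x=\xi$, and depends $\R$-linearly on $\xi$.

Delete column $k$.
The kernel of the other $N-3$ rows is spanned by the restriction of $x$ and one further vector $x'$.
Up to a nonzero constant, the cofactor of $(r_1,k)$ therefore equals
\[
\det\begin{pmatrix}w_2(\xi)\cdot x&w_2(\xi)\cdot x'\\ w_3(\xi)\cdot x&w_3(\xi)\cdot x'\end{pmatrix}
=\xi\;\big(w_3(\xi)-w_2(\xi)\big)\cdot x'.
\]
The last factor is $\R$-linear in $\xi$, and is nonzero at $\xi=x_k$ by step 2.
Hence the cofactor is nonzero at one of the two ends, at least.
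The same holds for $r_2$ and $r_3$.

Consider an end of corank one.
By \eqref{eq:ends}, the tight rows are dependent.
Each of them meets $k$ and exactly one other column.
So two of them meet the same other column.
These two are proportional, because both annihilate the kernel vector.
The left kernel vector is then supported on exactly this pair of rows.
But each of the three rows lies in that support at some end.
Consequently both ends have corank one, and they provide two different pairs.

Let $\Pi^\pm(k)$ denote the pair of rows at $\xi^\pm$, and let $k^\pm$ be its common second column.
The two pairs cover the three rows at $k$ and share one row $m(k)$.
That row meets the three different columns $k^-,k,k^+$.

Turning $x_k$ counterclockwise makes a row of $\Pi^+(k)$ tight, by making its vectors at $k$ and $k^+$ opposite.
Turning $x_{k^+}$ clockwise makes the same row tight, in the same way, after the same angle.
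The pairs $\Pi^+(k)$ and $\Pi^-(k^+)$ share a row, since column $k^+$ meets only three rows.
It follows that
\begin{equation}\label{eq:succ}
(k^+)^-=k,\qquad \Pi^-(k^+)=\Pi^+(k).
\end{equation}
In particular $k\mapsto k^+$ is a permutation.
Any row which meets $k$ also meets $k^+$ or $k^-$.
So the three columns of a row lie in one orbit.
By connectivity there is only one orbit, and we label the columns such that $k^\pm=k\pm1$ mod $N$.

The rows $m(k)$ are all different.
For $N\geq4$ they meet different sets of columns.
For $N=3$ they are the pairwise intersections of three different pairs, taken from three rows.
We label $m(k)$ by $k$.
Then $\Pi^+(k)=\{k,k+1\}$, and proportionality of this pair gives
\[
\omega_{k,k}\,\omega_{k+1,k+1}=\omega_{k,k+1}\,\omega_{k+1,k}\,.
\]
Multiply the rows by phases to achieve $\omega_{k,k}=1$.
Then conjugate by a diagonal matrix of phases to achieve $\omega_{k,k+1}=-1$ for $1\leq k<N$.
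The system $Px=0$ becomes
\begin{equation}\label{eq:ring}
d_kx_k=g_kx_{k+1}+h_kx_{k-1},\qquad x_{k+N}=\alpha x_k\,,
\end{equation}
with $N$-periodic weights $d_k,g_k,h_k$ and a phase $\alpha$.
A real polynomial has no regular zeros, so $\alpha$ is nonreal.
For $N=3$ the determinant is \eqref{III}.

\emph{Step 6: rings with $N\geq4$ are not minimal.}
By complex conjugation we may assume $\alpha=\exp(\ii\theta)$ with $\pi<\theta<2\pi$.
Choose a new vector $x$ such that the arguments of $x_{k+1}/x_k$ are
\[
\frac\pi2,\quad\frac\pi2,\quad\frac{\theta-\pi}{N-2},\quad\ldots,\quad\frac{\theta-\pi}{N-2}\,.
\]
They add up to $\theta$.
The first two add up to $\pi$, and any other two cyclically consecutive ones add up to less than $\pi$.
So \eqref{eq:ring} holds with $d_2=0$ and all other weights positive.
All rows except the second are planar.

The corank is one.
Otherwise the real monodromy matrix of the recursion in \eqref{eq:ring} would be $\alpha$ times the identity.
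The left kernel vector is not supported on the nonzero second row alone.
By \eqref{eq:planar} this zero is regular, which contradicts \eqref{eq:min}.
This proves the proposition.
\end{proof}

We now turn to zeros which are not regular.
Definition \ref{def:dark} applies verbatim to patterns.

\begin{prop}\label{prop:dark}
The determinant $f$ of a pattern has a positive zero if, and only if, it has a positive regular zero or the pattern has a dark mode.
\end{prop}

\begin{proof}[\textbf{Proof.}]
Let $\mathcal N(Y)$ denote the set of columns which meet the rows $Y$.
Given a dark mode, choose positive weights which make each resonant block singular.
The kernel vectors of the $c$ blocks have disjoint supports in $\mathcal N(Y)$, and all rows in $Y$ annihilate them.
These rows therefore span at most $|\mathcal N(Y)|-c<|Y|$ dimensions, and $f=0$.

Conversely, suppose $f$ has positive zeros, none of them regular.
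Move from a positive zero to a positive point where $f\neq0$, one coordinate at a time.
At the last zero on the way we have $df\neq0$, since $f$ is multi-affine.
Among all positive zeros with $df\neq0$, choose one where the supports $X$ of $x$ and $Y$ of $y$ have maximal total size.
After scaling rows and columns, $x$ and $y$ are the indicator vectors of $X$ and $Y$.

By \eqref{eq:grad} there are edges between $Y$ and $X$, and their phases are collinear.
We may assume that these phases are $\pm1$.
Let $K_1,\ldots,K_c$ be the connected components of the graph formed by these edges.
We use the same names for the corresponding real submatrices.

For $r\in Y$, let $V_r$ be the complex space of row vectors which are supported on $\mathcal N(\{r\})$ and annihilate $x$.
It is spanned over $\C$ by those of its elements which arise from real weights in row $r$, because the constraint is a single real equation.
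Perturb the real weights of the rows $r\in Y$ slightly, within the spaces $V_r$.
Then $x$ remains a kernel vector, $df$ remains nonzero, and the support of $y$ cannot shrink.
By maximality that support remains $Y$.
So the rows in $Y$ remain dependent.
By multilinearity, every choice of vectors $v_r\in V_r$, $r\in Y$, is dependent.

Rado's theorem \cite{Rad42} states that subspaces without independent representatives contain a subfamily whose span has dimension less than the size of the subfamily.
Proper subsets of the rows $Y$ of $P(t)$ are independent.
So the subfamily is all of $Y$, and $V:=\sum_{r\in Y}V_r$ is the span of these rows, of dimension $|Y|-1$.

On the other hand, $V_r$ is spanned by the unit vectors of its columns outside $X$, and by the differences of the unit vectors of its columns in $X$.
Hence $V$ consists of all vectors supported on $\mathcal N(Y)$ whose sum over the columns of each $K_j$ vanishes.
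Comparing dimensions, we obtain
\[
|\mathcal N(Y)|=|Y|+c-1 .
\]
Projection of $V$ onto the columns of $K_j$ shows that the rank of $K_j$ is its number of columns, minus one.
The transposed argument shows that it is also its number of rows, minus one.
So $K_j$ is square, of corank one, and both of its kernel vectors have full support.
All its cofactors are therefore nonzero.
Since $K_j$ contains an edge, its determinant has at least one term.
It vanishes at positive weights, so it has terms of both signs.
Thus $K_1,\ldots,K_c$ and $Y$ form a dark mode.
\end{proof}

\section{Main results: proofs}\label{sec5}

\begin{proof}[\textbf{Proof of theorems \ref{thm:main} and \ref{thm:touch}.}]
Propositions \ref{prop:cross} and \ref{prop:cores} prove theorem \ref{thm:main}.
By \eqref{eq:scale}, an eigenvalue on the ray $(0,\infty)\zeta$ occurs if, and only if, $p(\zeta;\cdot)$ has a positive zero.
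Propositions \ref{prop:cores} and \ref{prop:dark} therefore prove theorem \ref{thm:touch}.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:nonlinear}.}]
A nonzero center index requires $\chi_\nu\neq0$ for some $\nu$.
This is a crossing at $\ii$, and (i) follows from theorem \ref{thm:main}.

A Hopf core has both real and imaginary terms, so it forces an odd cycle.
For (ii), choose a line through $t$ along which the eigenvalue $\ii$ crosses transversely, and which is not contained in the algebraic set of lemma \ref{lem:thin}.
The Hopf point is then isolated, and proposition \ref{prop:hopf}(i) applies.

For (iii) we have to remove all other eigenvalues from the imaginary axis.
Thanks to the self-loops, small changes of the diagonal keep a matrix within the class \eqref{eq:J}.
So do positive scalings of rows.
Start from a Jacobian $J$ with the simple eigenvalue $\ii$.
The derivative of the characteristic polynomial is the sum of the principal minors of order $n-1$.
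Hence there is a species $m$ such that $\ii$ is not an eigenvalue of the matrix $J'$ obtained by deleting row and column $m$.
Perturb the diagonal of $J'$ such that its eigenvalues $\mu_j$ are simple and satisfy $\mu_j+\mu_l\neq0$ for all $j,l$.
This is a nonempty Zariski open condition on the diagonal.
In particular, no $\mu_j$ lies on the imaginary axis.

Now replace $J_{mm}$ by $\sigma$, and divide row $m$ by $\tau$.
By the Schur complement, the eigenvalues outside the spectrum of $J'$ are the solutions of
\begin{equation}\label{eq:schur}
\tau\lambda-\sigma=\sum_j\frac{\rho_j}{\lambda-\mu_j}=E(\lambda^2)+\lambda\,O(\lambda^2),
\end{equation}
with constants $\rho_j$ and the real rational functions
\[
E(z)=\sum_j\frac{\rho_j\mu_j}{z-\mu_j^2}\,,\qquad O(z)=\sum_j\frac{\rho_j}{z-\mu_j^2}\,.
\]
For real $z$ near $-1$ choose $\sigma=E(z)$ and $\tau=O(z)$.
These values are close to $J_{mm}$ and $1$, and $\pm\sqrt z$ are simple eigenvalues.
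Any other eigenvalue $\lambda$ on the imaginary axis requires
\begin{equation}\label{eq:other}
E(z)=E(0),\qquad\text{or}\qquad (E,O)(z)=(E,O)(\lambda^2)\ \text{ with }\ \lambda^2\neq z .
\end{equation}

Some $\rho_j$ is nonzero, since $\tau\neq0$.
So $E$ is not constant, and the first option occurs for finitely many $z$ only.
Consider the rational curve $z\mapsto(E:O:1)$ in the complex projective plane.
It meets the line at infinity only at the poles $z=\mu_j^2$ with $\rho_j\neq0$, in the distinct points $(\mu_j:1:0)$.
There the map is an immersion, because the poles are simple.
Hence it has degree one onto its image, and is injective outside a finite set.
Thus the second option in \eqref{eq:other} also occurs for finitely many $z$ only.

We avoid these values and obtain a Jacobian $J_*$ with one simple imaginary pair and no other eigenvalue on the axis.
The path $J_*+s\,\mathrm{id}$, $|s|<s_1$, has the required properties for small $s_1$.
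Its center index is $\pm1$.
Proposition \ref{prop:hopf}(ii) applies to the strip $|s|<s_1$, with all steady states other than $x^*$ removed.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:inertia}.}]
Each term of $p$ can be made dominant among the terms of the same degree in $\lambda$.
If the lowest terms have both signs, the lowest coefficient therefore takes both signs.
Then $n_+$ takes both parities.
We may thus assume that the lowest terms have one sign.
The multiplicity of the eigenvalue zero is then constant.
Since $n_+$ and $n_-$ are lower semicontinuous, the inertia is unique if, and only if, $n_0$ is constant; compare \cite{LOD18}.

Suppose $\Gamma$ has an odd cycle.
By lemma \ref{lem:thin}, some Jacobian has no nonzero imaginary eigenvalue.
So the inertia is unique if, and only if, no Jacobian has one.
Theorem \ref{thm:touch} settles this case.

Suppose $\Gamma$ has no odd cycle.
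Then $p=Q(\mu;t)$ or $p=\lambda Q(\mu;t)$, where $\mu=-\lambda^2$ and the real polynomial $Q$ has degree at most $n/2$ in $\mu$.
Consider directions $\zeta=\ii\exp(\ii\varphi)$ with $0<\varphi<\pi/n$, so that $\mu=\exp(2\ii\varphi)$.
The phases $\pm\mu^d$ of two terms are collinear if, and only if, their degrees $d$ agree.
Moreover, $d$ is an affine function of the exponent vector.
Up to a factor $\pm\mu^d$, the cores at $\zeta$ are therefore the faces of the form
\begin{equation}\label{eq:tri}
a-b\mu^k+c\mu^m,\qquad 0<k<m,
\end{equation}
and the faces \eqref{I}--\eqref{III} with $(\alpha,\bar\alpha)$ replaced by $\pm(\mu^m,\mu^{-m})$, $m\neq0$.
In particular, the existence of a core does not depend on $\varphi$.

Assume $n_0$ is not constant.
Along some line segment of weights, an eigenvalue then leaves the imaginary axis at a nonzero point.
The spectrum is symmetric to both axes, and the eigenvalues are algebraic functions along the segment.
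So on some subinterval there is an analytic eigenvalue branch of constant multiplicity, with nonconstant argument in $(\pi/2,\pi/2+\pi/n)$.
At a point where the argument has nonzero derivative we obtain a crossing.
Theorem \ref{thm:main} provides a core.

Conversely, assume there is a core $Q_0(\mu)$.
We claim that $(Q_0(1),Q_0'(1))\in\R^2$ vanishes, with surjective derivative, at some positive weights.
For \eqref{eq:tri} take $(a,b,c)=(m-k,m,k)$.
For the other cores take \eqref{eq:zeros} with $\alpha=\pm1$.
Indeed $Q_0'(1)$ is a nonzero multiple of $b-d$, of $bc-ad$, or of $g_1g_2g_3-h_1h_2h_3$, and takes over the role of the imaginary part.

Now consider the remainder of $Q$ modulo $(\mu-1)^2+\eta$.
For $\eta=0$ it is $Q(1)+Q'(1)(\mu-1)$.
Fix the variables outside the core at a small positive value.
The implicit function theorem provides positive weights $t(\eta)$, continuous near $\eta=0$, for which the remainder vanishes.
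The eigenvalues with $-\lambda^2=1\pm\ii\sqrt\eta$ leave the imaginary axis as $\eta$ increases from zero.
So $n_0$ is not constant.
\end{proof}

\begin{proof}[\textbf{Proof of theorem \ref{thm:hard}.}]
By theorem \ref{thm:inertia}, failure of unique inertia has a short certificate in one component.
It consists of two lowest terms of opposite sign, or a core, or a dark mode.
The lowest degree is found by weighted bipartite matching.
The at most six terms of a proposed core can be checked by listing perfect matchings, which takes polynomial time per matching.
A resonant block at $\ii$ is certified by a scaling with powers of $\ii$ and by two terms.
So the problem is in coNP.

For hardness we use the Hamilton cycle problem in planar directed graphs with three arcs at each vertex.
This problem is NP-complete \cite{Ple79}.
Let $D$ be an instance with $N\geq4$ vertices, with any loops and repeated arcs removed.
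Fix a vertex $v$.
We may assume that $D$ is strongly connected and that $D-v$ contains a directed cycle, since the other instances can be decided in polynomial time.

Let $B$ be a weighted adjacency matrix of $D$, with signs yet to be chosen.
The bipartite graph of $\mu-B$ arises from $D$ by splitting each vertex into an entrance and an exit, joined by a diagonal edge.
It is planar, because the degrees in $D$ are at most three.
By Kasteleyn's theorem \cite{Kas67} we can sign its edges, in polynomial time, such that all terms of the determinant have the same sign.
After changing the signs of some rows, the diagonal edges are positive.
Thus we obtain a sign pattern $B$ for which all terms of $q_D(\mu):=\det(\mu-B)$ are positive.
The same holds for the principal minor $q_{D-v}$.

Attach to $v$ a positive cycle of length $N-1$, through $N-2$ new vertices.
The enlarged matrices $\widetilde B$ have the characteristic polynomials
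\begin{equation}\label{eq:Q}
Q(\mu)=\mu^{N-2}q_D(\mu)-a\,q_{D-v}(\mu),\qquad a>0 .
\end{equation}
Our sign pattern is
\begin{equation}\label{eq:double}
J=\begin{pmatrix}0&\Delta\\-\widetilde B&0\end{pmatrix},
\end{equation}
with positive diagonal $\Delta$.
It is strongly connected and has no odd cycle.
Its eigenvalues are given by $Q(-\lambda^2)=0$, after absorbing $\Delta$ into $\widetilde B$.
Since $D-v$ contains a cycle, the lowest terms of \eqref{eq:Q} have degree at most $N-3$.
So they are all negative, and the multiplicity of the eigenvalue zero is constant.

Suppose $D$ has a Hamilton cycle.
Delete all other arcs of $D$.
The resulting face has the form $\mu^{2N-2}-a\mu^{N-1}+b\mu^{N-2}$, with time constants suppressed.
This is a core \eqref{eq:tri}, and the inertia is not unique.

Suppose $D$ has no Hamilton cycle.
We claim that $g(\mu):=\mu^{N-1}q_D/(\mu\, q_{D-v})$ has positive derivative for $\mu>0$.
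View the terms of $q_D$ as perfect matchings $M$.
The terms of $\mu\, q_{D-v}$ are those perfect matchings $M'$ which contain the diagonal edge of $v$.
Choose $M$ and $M'$ independently, with probabilities proportional to their terms.
Let $\deg$ count diagonal edges.
Then
\begin{equation}\label{eq:logder}
\mu g'/g=N-1-\mathbb E\,(\deg M'-\deg M).
\end{equation}
Exchange $M$ and $M'$ on all components of $M\cup M'$ except the one which contains the diagonal edge of $v$.
This involution preserves probabilities.
So only that one component contributes to the expectation.
Its contribution is at most $N$.
Equality would require that it contains all $N$ diagonal edges in $M'$ and none in $M$, so that $M$ is a Hamilton cycle.
Hence the contribution is at most $N-1$, and it is zero for $M=M'$.
This proves the claim.

Since $g$ increases from $0$ to $\infty$, the polynomial $Q$ has exactly one positive root, which is simple.
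So $n_0$ is constant, and the inertia is unique.
This proves the theorem.
\end{proof}

We close this section with the limits of our results.
First, cores say nothing about the stability of the remaining eigenvalues, or of the bifurcating orbits.
Their absence does not exclude periodic orbits of other origin.

Second, we have treated stoichiometric coefficients as free weights.
For a prescribed matrix $S$ in \eqref{eq:crn}, or for mass action kinetics, a Hopf core remains necessary for crossing, but it need not be sufficient.
Section \ref{sec6.3} describes a class of prescribed $S$ for which nothing is lost.

Third, theorem \ref{thm:hard} concerns networks without odd cycles.
We do not know whether Hopf cores, or dark modes at $\ii$, can be detected in polynomial time.

\section{Four examples}\label{sec6}

We usually suppress the time constants in this section, and write one letter for the product of the weights along a cycle.
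Note that every Hopf core displays all four phases $\pm1,\pm\ii$.
Any core of a subnetwork is also a core of the whole network, up to a monomial factor.

The smallest instance of \eqref{I} which we have in mind consists of three negative cycles of lengths one, two, and three, through a common vertex.
Here $p=\lambda^3+a\lambda^2+b\lambda+c$, and the crossing occurs at the Routh-Hurwitz boundary $ab=c$.
With only four terms, this network has no other Hopf core.

\subsection{Feedback cycles}\label{sec6.1}

Consider a single directed cycle of $N\geq2$ species, with self-loops at any subset of its vertices:
\begin{equation}\label{eq:cycle}
p=\prod_{m=1}^N(\lambda+a_m)-\beta .
\end{equation}
The signs of $\beta\neq0$ and of the $a_m$ are prescribed, and $a_m=0$ is allowed.
A face keeps one or both summands in each factor, or drops the product altogether.
Faces without $\beta$ are products and are not cores.
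Faces with $\beta$ have one term, or $2^j+1$ terms.
So only \eqref{II} can occur, with exactly two complete factors $m,m'$.

In the product $(\ii+a_m)(\ii+a_{m'})$, two of the four terms have the same phase $\vartheta$.
We have $\vartheta=\ii\sign a_m$ if $a_ma_{m'}>0$, and $\vartheta=-1$ if $a_ma_{m'}<0$.
Hence crossing is possible if, and only if, there are two such self-loops and a choice
\begin{equation}\label{eq:cyclecrit}
\vartheta_l\in\{\ii,\sign a_l\}\quad\text{such that}\quad
\vartheta\prod_{l\neq m,m'}\vartheta_l=\sign\beta .
\end{equation}
For $N=2$ this is the activator-inhibitor pair.
If all species decay, the available products are $\ii,\ii^2,\ldots,\ii^{N-1}$.
We then need $N\geq3$ for negative feedback, and $N\geq5$ for positive feedback.
These are the lengths found in \cite{Fie19}.
If exactly two species decay and there are no other self-loops, the condition becomes $\ii^{N-1}=\sign\beta$.
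With fewer than two self-loops, crossing is impossible.

\subsection{Lotka-Volterra food webs}\label{sec6.2}

At the steady state $x^*=(1,\ldots,1)$, the system $\dot x_m=x_m\sum_lJ_{ml}(x_l-1)$ has the Jacobian $J$.
So Lotka-Volterra systems realize all Jacobians of any signed network.

Consider three species without self-limitation, such that each two of them form a predator-prey pair.
Rock-paper-scissors and omnivory are both of this type.
The three $2$-cycles are negative, and the two $3$-cycles have opposite signs.
Hence
\begin{equation}\label{eq:rps}
p=\lambda^3+(a_1+a_2+a_3)\lambda+b-c ,
\end{equation}
which is the Hopf core \eqref{III}.
All four phases can only be present if the terms $\lambda^3$, $b$, and $c$ are present.
These terms involve all nine variables.
So no proper face is a core, and \eqref{III} cannot be dropped from our list.

Every food web which contains such a triangle admits crossing.
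In the isolated triangle, the crossing at $b=c$ always coincides with a zero eigenvalue.
This shows that the condition $\det J\neq0$ in theorem \ref{thm:nonlinear}(ii) is not automatic.
With self-limitation of all species, theorem \ref{thm:nonlinear}(iii) applies instead.

\subsection{Regulated metabolic pathways}\label{sec6.3}

Fix a stoichiometric matrix $S$ in \eqref{eq:crn}, and suppose that the bipartite graph of its nonzero entries is a forest.
This includes linear and tree-like branched pathways.
The regulatory pattern $R$ is arbitrary.
Any matrix with the signs of $S$ then equals $D_1SD_2$, with positive diagonal $D_1,D_2$.
Moreover $D_1SD_2R$ is similar to $S(D_2RD_1)$.
So our spectral theorems are exact for the prescribed stoichiometry, provided the nonzero derivatives of the rates can be chosen freely, as in \cite{Fie19,BSV25}.

For example, take the pathway $\to X_1\to X_2\to$ with constant supply, where $X_2$ activates its own production from $X_1$.
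The three cycles of the species-reaction graph give
\begin{equation}\label{eq:glyc}
p=(\lambda+a)(\lambda+c)-b\lambda .
\end{equation}
This classical mechanism of glycolytic oscillations is the Hopf core \eqref{II}.
Product inhibition reverses the sign of $b$ and destroys the core.

The forest condition cannot simply be dropped.
An unregulated metabolic cycle of eight metabolites, like the skeleton of the citric acid cycle, has a Hopf core \eqref{II} as in section \ref{sec6.1}.
With unit stoichiometric coefficients, however, its spectrum remains in the closed left half plane.

\subsection{Chains of oscillators}\label{sec6.4}

Consider a chain of five species, where neighbors form negative $2$-cycles and only the middle species decays.
The Jacobians are similar to skew-symmetric matrices plus a nonpositive diagonal.
So there is no crossing, and no Hopf core.
The principal blocks $\{1,2\}$ and $\{4,5\}$ of $P(\ii;t)$ are resonant.
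Their four rows meet five columns, and $5<4+2$.
This is a dark mode: two oscillators of equal frequency cancel each other at the damped vertex.
It is the type of obstruction to sign stability which the color test of \cite{JKD77} detects.

Finally, consider a chain of four species without self-loops, whose three $2$-cycles have the signs $-,+,-$.
There is no odd cycle.
With $\mu=-\lambda^2$ we obtain
\begin{equation}\label{eq:chain}
p=(a-\mu)(c-\mu)+b\mu=-\mu\,\big((c-\mu)(1-a\mu^{-1})-b\big).
\end{equation}
The determinant $ac$ never vanishes, and there is no Hopf core.
But \eqref{eq:chain} is a core \eqref{II} with $\alpha=-\mu$, in the directions next to the imaginary axis.
By theorem \ref{thm:inertia}(ii) the inertia is not unique, in agreement with an example in \cite{RB25}.
Indeed, two imaginary pairs collide at $b=(\sqrt a-\sqrt c)^2$ and then leave the axis to both sides.

\end{document}
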